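\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Fractional Hamilton-Jacobi equations]{Extinction, sharp decay and asymptotic profiles for fractional Hamilton-Jacobi equations with absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The large time behavior of nonnegative, rapidly decaying solutions to $\partial_tu+(-\Delta)^{\alpha/2}u+|\nabla u|^p=0$ in $\R^N\times(0,\infty)$, $1<\alpha<2$, is determined in the whole range $0<p\le p_c=(N+\alpha)/(N+1)$ where absorption matters. Two new critical exponents appear, $p_e=(N+\alpha)/(N+\alpha+1)$ and $p_*=(N+2\alpha)/(N+\alpha+1)$. Solutions vanish in finite time if and only if $p\le p_e$. For $p_e<p\le p_*$ they approach an explicit solution of the first order equation. For $p_*<p<p_c$ they approach a unique very singular solution. The logarithmic corrections at $p_*$ and $p_c$ are computed. The main tool is a gradient estimate of Bernstein type which is independent of the diffusion.
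\end{abstract}

\maketitle

\section{Introduction}

Our goal is to find the decay rates and the asymptotic profiles of the solutions to the fractional Hamilton-Jacobi equation
\begin{align}
\partial_tu+(-\Delta)^{\alpha/2}u+|\nabla u|^p&=0, &&(x,t)\in\R^N\times(0,\infty),\label{E}\\
u(x,0)&=\varphi(x), &&x\in\R^N.\label{I}
\end{align}
Throughout, $N\ge1$, $1<\alpha<2$, $p>0$, and $\varphi\in W^{1,\infty}(\R^N)$ is nonnegative and not identically zero.

Karch and Woyczy\'nski \cite{KW} studied \eqref{E} as a model of an evaporating interface with hopping transport. For $p>1$ and integrable data they proved that the mass
$$M(t)=\int_{\R^N}u(x,t)\,dx$$
has a positive limit exactly when $p>p_c:=(N+\alpha)/(N+1)$, and that $u$ then behaves like a multiple of the fractional heat kernel. For $p\le p_c$, the decay rate, the profile and the occurrence of extinction have, to our knowledge, remained open.

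For $\alpha=2$ and compactly supported data the answers are known. Solutions vanish in finite time for every $p<1$ \cite{BLSS,ILS} and decay exponentially for $p=1$ \cite{BRV}. For every $p\in(1,p_c)$ they approach a very singular self-similar solution \cite{BKL}, whose existence and uniqueness are proved in \cite{BL01,BKoL,QW}. A logarithmic correction occurs at $p=p_c$ \cite{GL}.

We treat the whole range $0<p\le p_c$ for $\alpha\in(1,2)$, and the picture turns out to be different. Put
$$
b=N+\alpha,\qquad \sigma=(b+1)p-b,\qquad p_e=\frac{b}{b+1},\qquad p_*=\frac{b+\alpha}{b+1},
$$
and, if $p>1$, $a=(\alpha-p)/(p-1)$. Then $p_e<1<p_*<p_c<\alpha$. The exponents $p_e$ and $p_*$ correspond to $\sigma=0$ and $\sigma=\alpha$. Since
\begin{equation}\label{ab}
\sigma-\alpha=(p-1)(b-a),
\end{equation}
the range $p_*<p<p_c$ is the range $N<a<b$. For compactly supported $\varphi$ our results read as follows.
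$$
\begin{array}{lll}
\text{range}&\text{order of }\|u(t)\|_\infty&\text{profile}\\ \hline
0<p\le p_e&0\text{ after a finite time}&\\
p_e<p<p_*&t^{-b/\sigma}&\text{first order, depends on }\varphi\\
p=p_*&t^{-b/\alpha}(\log t)^{p/(\alpha(p-1))}&\text{first order, universal}\\
p_*<p<p_c&t^{-a/\alpha}&\text{very singular solution}\\
p=p_c&t^{-N/\alpha}(\log t)^{-1/(p-1)}&\text{fractional heat kernel}
\end{array}
$$

The method comes from Benachour, Ben-Artzi and Lauren\c{c}ot \cite{BBL}. For the equation $\partial_tu-\eps\Delta u+H(\nabla u)=0$, they obtain gradient bounds from the sign of $\xi\cdot\nabla H(\xi)-H(\xi)$ alone. The bounds are independent of $\eps$ and therefore allow the vanishing viscosity limit. We show that this mechanism survives nonlocal diffusion (Proposition~\ref{bernstein}). For $p>1$ it yields a Harnack inequality, and for $p\ne1$ it yields the compactness of the rescaled solutions. Independence of $\eps$ matters here because, for $p_e<p\le p_*$, the large time limit is itself a vanishing viscosity limit.

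The second ingredient has no local counterpart. The jumps create a tail $K(t)|x|^{-b}$, whose amplitude grows at a rate proportional to $M(t)$ (Lemma~\ref{tail}). For $p_e<p\le p_*$ this tail becomes the initial datum of the limit problem. The case $\alpha\le1$ is not considered.

\section{Notation}

We write $\la y\ra=(1+|y|^2)^{1/2}$ and denote the norm of $L^q(\R^N)$ by $\|\cdot\|_q$. The relation $f\asymp g$ means that $f/g$ lies between two positive constants, and $f\sim g$ means that $f/g\to1$. Unless otherwise stated, the positive constants $c$, $C$ may depend on $N$, $\alpha$, $p$ and $\varphi$.

The operator $\cL=(-\Delta)^{\alpha/2}$ is given, with a constant $c_\alpha=c(N,\alpha)>0$, by
$$
-\cL g(x)=c_\alpha\int_{\R^N}\frac{g(x+z)-g(x)-z\cdot\nabla g(x)}{|z|^b}\,dz .
$$
By symmetry, for $x\neq0$,
\begin{equation}\label{split}
-\frac{\cL g(x)}{c_\alpha}=\int_{|z|<\frac{|x|}2}\frac{g(x+z)-g(x)-z\cdot\nabla g(x)}{|z|^b}\,dz+\int_{|y-x|>\frac{|x|}2}\frac{g(y)-g(x)}{|x-y|^b}\,dy .
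\end{equation}
The kernel $P_t(x)=t^{-N/\alpha}P_1(t^{-1/\alpha}x)$ of $e^{-t\cL}$ is smooth and satisfies (see \cite{BJ})
\begin{equation}\label{kernel}
P_t(x)\asymp t\,(t^{1/\alpha}+|x|)^{-b},\qquad |\nabla P_t|\le Ct^{-1/\alpha}P_t .
\end{equation}

A \emph{solution} on $[t_0,\infty)$ is a bounded continuous function with bounded spatial gradient which, for $t>t_0$, is $C^1$ in $t$, is $C^{\alpha+\beta}$ in $x$ for some $\beta>0$, and satisfies \eqref{E} pointwise. A solution on $(0,\infty)$ is a solution on $[s,\infty)$ for all $s>0$. Subsolutions and supersolutions are defined by the corresponding inequalities. We allow a supersolution $W$ to have a \emph{peak} at $x=0$, meaning that $W(x,t)\le W(0,t)-c(t)|x|$ near $x=0$ with $c(t)>0$. The inequality is then required only for $x\ne0$.

\section{Results}

From now on $u$ is the unique solution to \eqref{E}-\eqref{I}, see Proposition~\ref{basic}. We begin with extinction.

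\begin{thm}\label{T1}
Let $0<p\le p_e$ and $\varphi(x)\le C\la x\ra^{-p/(1-p)}$. Then $u(t)\equiv0$ for all large $t$.
\end{thm}

For $p>p_e$ and $k>0$ define
\begin{equation}\label{V}
V_k(x,t)=\max_{\xi\ge0}\Big\{(b+1)\,k^{\frac1{b+1}}\Big(\frac\xi b\Big)^{\frac b{b+1}}-\xi|x|-t\xi^p\Big\},\qquad G=V_1(\cdot,1).
\end{equation}
This is Hopf's formula for the solution to $\partial_tv+|\nabla v|^p=0$ with initial datum $k|x|^{-b}$. For instance, $V_k=k(t+|x|)^{-b}$ when $p=1$. In general,
\begin{equation}\label{Vscal}
V_k(x,t)=k\ell^{-b}G(x/\ell),\qquad \ell=(k^{p-1}t)^{1/\sigma}.
\end{equation}

\begin{thm}\label{T2}
Let $p_e<p\le p_*$ and assume that $|x|^b\varphi(x)\to\kappa\in[0,\infty)$ as $|x|\to\infty$. Then $u>0$ in $\R^N\times(0,\infty)$ and
$$
\lim_{t\to\infty}\ \sup_{x\in\R^N}\Big|\frac{u(x,t)}{V_{k(t)}(x,t)}-1\Big|=0 .
$$
If $p<p_*$, then $k(t)$ is the finite positive constant
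$$k=\kappa+c_\alpha\int_0^\infty M(s)\,ds .$$
If $p=p_*$, then
$$k(t)=\big((p-1)\,c_\alpha\|G\|_1\log t\big)^{1/(p-1)} .$$
\end{thm}

\begin{rem}
By comparison, no nontrivial nonnegative solution vanishes in finite time when $p>p_e$. In Theorem~\ref{T2} the diffusion is absent from the limit equation, but it produces the initial datum of that equation, even if $\varphi$ has compact support. Tails created by jumps play a comparable role in the fractional Fisher-KPP equation \cite{CR}.
\end{rem}

For $p>1$, Equation~\eqref{E} is invariant under the scaling
\begin{equation}\label{scal}
u_\lambda(x,t)=\lambda^au(\lambda x,\lambda^\alpha t),\qquad\lambda>0 .
\end{equation}
We call $f$ a \emph{profile} if $0\le f\in W^{1,\infty}(\R^N)$, $f\not\equiv0$, and $U(x,t)=t^{-a/\alpha}f(t^{-1/\alpha}x)$ is a solution on $(0,\infty)$. If $p<p_c$ and $|y|^af(y)\to0$ at infinity, then $U$ is a \emph{very singular solution}: as $t\to0$ it tends to zero away from the origin while its mass tends to infinity.

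\begin{thm}\label{T3}
If $1<p\le p_*$, there is no profile.

If $p_*<p<p_c$, there is exactly one profile $f$ with $|y|^af(y)\to0$ at infinity. It is radially symmetric and $f(y)\asymp\la y\ra^{-b}$. If moreover $|x|^a\varphi(x)\to0$ at infinity, then the corresponding solution $U$ satisfies
$$\lim_{t\to\infty}t^{(a-N/q)/\alpha}\|u(t)-U(t)\|_q=0,\qquad 1\le q\le\infty .$$
\end{thm}

\begin{rem}
For the absorption term $u^p$, Chen, V\'eron and Wang \cite{CVW} found that the existence of very singular solutions depends on the position of $p$ relative to $1+\alpha/(N+\alpha)$. That exponent and $p_*$ have the same origin: at both, the scaling exponent of the equation equals $N+\alpha$.
\end{rem}

\begin{thm}\label{T4}
Let $p=p_c$ and $\int|x|\varphi(x)\,dx<\infty$. Then, as $t\to\infty$,
$$M(t)\sim\big((p-1)\|\nabla P_1\|_p^p\,\log t\big)^{-1/(p-1)},$$
and $t^{N(1-1/q)/\alpha}\|u(t)-M(t)P_t\|_q=o(M(t))$ for $1\le q\le\infty$.
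\end{thm}

\section{The fractional Hamilton-Jacobi equation}

The first two statements are of a standard kind and are proved in Appendix~\ref{apA}. They remain valid when $\cL$ is replaced by $\eps\cL$, $\eps>0$.

\begin{lem}\label{MP}
Let $z$ be bounded and continuous on $\R^N\times[t_0,t_1]$, with $z(t_0)\le0$, and let $\omega$ be a modulus of continuity. Assume that
$$\partial_tz+\cL z\le\omega(|\nabla z|)$$
holds classically at each point $(x,t)$, $t>t_0$, at which $z>0$ and $z(\cdot,t)$ can be touched from above by a smooth function. Then $z\le0$.

In particular, a subsolution and a supersolution to \eqref{E} that are ordered initially remain ordered.
\end{lem}

\begin{prop}\label{basic}
Problem \eqref{E}-\eqref{I} has a unique solution $u$, and the following hold.
\begin{enumerate}
\item $0\le u\le\|\varphi\|_\infty$ and $|\nabla u|\le\|\nabla\varphi\|_\infty$.
\item For $0\le s<t$,
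\begin{equation}\label{duh}
u(t)=P_{t-s}*u(s)-\int_s^tP_{t-\tau}*|\nabla u(\tau)|^p\,d\tau .
\end{equation}
\item Let $H_\eta(\xi)=(|\xi|^2+\eta^2)^{p/2}-\eta^p$, and let $u^\eta$ solve the problem with $H_\eta(\nabla u)$ in place of $|\nabla u|^p$. Then $u^\eta$ satisfies (1), and its derivatives of all orders are bounded on compact time intervals in $(0,\infty)$. As $\eta\to0$, $(u^\eta,\nabla u^\eta)\to(u,\nabla u)$ locally uniformly in $\R^N\times(0,\infty)$.
\item A sequence of solutions with initial data bounded in $W^{1,\infty}(\R^N)$ has a subsequence converging locally uniformly to a solution on $(0,\infty)$.
\end{enumerate}
\end{prop}

We come to the gradient estimate.

\begin{prop}\label{bernstein}
Let $\eps>0$ and let $u$ solve $\partial_tu+\eps\cL u+|\nabla u|^p=0$ with $u(0)=\varphi$. Then, in $\R^N\times(0,\infty)$,
\begin{equation}\label{grad}
|\nabla u|^p\le\frac{u}{(p-1)t}\quad\text{if }p>1,\qquad
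|\nabla u|^p\le\frac{\|\varphi\|_\infty}{p(1-p)t}\quad\text{if }p<1 .
\end{equation}
\end{prop}

For the Laplacian, the first inequality is due to \cite{BL99} and the second, up to the constant, to \cite{GGK}. Both are derived in \cite{BBL} by applying Bernstein's method to $f^{-1}(u)$, with a function $f$ such that $(f''/f')'\le0$. That computation uses the chain rule, which $\cL$ does not obey. However, the condition on $f$ says exactly that $F=f'\circ f^{-1}$ is concave. For concave $F$ the chain rule can be replaced by the inequality of C\'ordoba and C\'ordoba \cite{CC},
\begin{equation}\label{cc}
\cL F(w)\ge F'(w)\,\cL w ,
\end{equation}
which follows by integrating the tangent line inequality for $F$. We therefore compare $\nabla u$ with $F(u)$. Other nonlocal versions of Bernstein's method are developed in \cite{CDV}.

\begin{proof}[Proof of Proposition~\ref{bernstein}]
We work with $u^\eta$ on a time interval $[s,T]$, $0<s<T$, and introduce the linearized operator
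$$\cM z=\partial_tz+\eps\cL z+\nabla H_\eta(\nabla u^\eta)\cdot\nabla z .$$
For each unit vector $e$ we have
$$\cM(e\cdot\nabla u^\eta)=0,\qquad \cM u^\eta=\Theta_\eta(\nabla u^\eta),\qquad\text{where }\ \Theta_\eta(\xi)=\xi\cdot\nabla H_\eta(\xi)-H_\eta(\xi).$$
Explicitly,
$$\Theta_\eta(\xi)=(p-1)(|\xi|^2+\eta^2)^{p/2}-p\eta^2(|\xi|^2+\eta^2)^{p/2-1}+\eta^p .$$
Thus $|\Theta_\eta(\xi)-(p-1)|\xi|^p|\le\omega_\eta$ for $|\xi|\le\|\nabla\varphi\|_\infty$, with $\omega_\eta\to0$ as $\eta\to0$.

Fix $\delta>0$ and put $\Lambda=\|\varphi\|_\infty+\delta+\omega_\eta T$. Define
$$
\begin{array}{llll}
w=u^\eta+\delta+\omega_\eta t,&F(w)=w^{1/p},&d=p-1&\text{if }p>1,\\
w=\|\varphi\|_\infty-u^\eta+\delta+\omega_\eta t,&F(w)=w,&d=p(1-p)\Lambda^{p-1}&\text{if }p<1.
\end{array}
$$
In both cases $F$ is increasing and concave, and
$$\delta\le w\le\Lambda,\qquad \cM w\ge|p-1|\,|\nabla u^\eta|^p,\qquad |p-1|\,F'(w)F(w)^p\ge\frac dp\,F(w).$$

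For $\tau>0$ let $\gamma(t)=(d(t-s+\tau))^{-1/p}$, so that $\gamma'=-(d/p)\gamma^{p+1}$. Set
$$J=e\cdot\nabla u^\eta-\gamma(t)F(w).$$
For small $\tau$ we have $J(s)\le0$. Where $J>0$ we have $|\nabla u^\eta|>\gamma F(w)$, and \eqref{cc} gives
$$\cM J\le-\gamma'F(w)-\gamma F'(w)\cM w\le-\gamma'F(w)-|p-1|\gamma^{p+1}F'(w)F(w)^p\le0 .$$
The drift of $\cM$ is bounded, so Lemma~\ref{MP} yields $J\le0$. Since $e$ is arbitrary, $|\nabla u^\eta|\le\gamma F(w)$. Letting $\tau$, $s$, $\eta$ and $\delta$ tend to zero, in this order, we obtain \eqref{grad}.
\end{proof}

\begin{cor}\label{harnack}
Let $p>1$ and $0<s<t$. Then
\begin{equation}\label{har}
(s/t)^{1/(p-1)}\,P_{t-s}*u(s)\le u(t)\le P_{t-s}*u(s).
\end{equation}
In particular, $u(x,1)\ge c\la x\ra^{-b}$.
\end{cor}

\begin{proof}
By \eqref{grad}, $t^{1/(p-1)}u$ is a supersolution to $\partial_tz+\cL z=0$. This gives the lower bound, and the upper bound follows from \eqref{duh}. For the last claim, take $s$ so small that $u(s)\not\equiv0$ and use \eqref{kernel}.
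\end{proof}

We next construct supersolutions. For $0<m\le b$ let
$$\Phi_m(y)=|y|^{-m}\ \text{ if }|y|\ge1,\qquad \Phi_m(y)=1+m(1-|y|)\ \text{ if }|y|\le1 .$$
This function has a peak at the origin. For $y\ne0$ it satisfies
\begin{equation}\label{Phi1}
m\Phi_m+y\cdot\nabla\Phi_m=m(m+1)(1-|y|)_+
\end{equation}
and, by Appendix~\ref{apC},
\begin{equation}\label{Phi2}
-\cL\Phi_m\le C\Phi_m,\qquad\text{and even}\quad-\cL\Phi_m\le C\Phi_b\ \text{ if }m>N .
\end{equation}
Amplitudes $B(t)$ and radii $r(t)$ will be taken from the system
\begin{equation}\label{S}
B'=k_1Br^{-\alpha},\qquad r'=k_2B^{p-1}r^{1-\sigma},
\end{equation}
where $k_1,k_2>0$. If $p>1$ and $r(0)=1$, this system has the first integral
\begin{equation}\label{FI}
B^{p-1}=B(0)^{p-1}+k_3\int_1^rs^{\sigma-\alpha-1}\,ds,\qquad k_3=(p-1)k_1/k_2 .
\end{equation}

\begin{lem}\label{super}
Let $p_e<p<p_c$. There are $k_1$, $k_2$, depending only on $N$, $\alpha$ and $p$, with the following properties.
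\begin{enumerate}
\item For every positive solution to \eqref{S}, $W=Br^{-b}\Phi_b(x/r)$ is a supersolution to \eqref{E}.
\item If $p>p_*$, $r(0)=1$ and $B(0)\ge1$, then so is $W=Br^{-b}\Phi_b(x/r)+\eta\,r^{-a}\Phi_a(x/r)$ for every $\eta\in[0,1]$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $k_2=b^{p-1}/(2b+2)$. If $p>p_*$, we require $k_1$ to be so large that $k_3\ge\sigma-\alpha$. In case (2), \eqref{FI} and \eqref{ab} then give $\eta r^{-a}\le Br^{-b}$, and $N<a<b$. Hence, in both cases, \eqref{Phi1} and \eqref{Phi2} imply for $y=x/r\ne0$ that
\begin{align*}
\partial_tW&\ge B'r^{-b}\Phi_b(y)-2b(b+1)Br^{-b-1}r'\,\mathbf 1_{\{|y|<1\}},\\
\cL W&\ge-C_1Br^{-b-\alpha}\Phi_b(y),\\
|\nabla W|^p&\ge b^pB^pr^{-b-\sigma}\,\mathbf 1_{\{|y|<1\}},
\end{align*}
with $C_1=C_1(N,\alpha,p)$. The last line uses that both terms of $W$ are radially decreasing. The sum of the right-hand sides is nonnegative once $k_1\ge C_1$.
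\end{proof}

\section{Proof of Theorem~\ref{T1}}

Let $m=p/(1-p)$. The assumption $p\le p_e$ means $m\le b$. Since $(m+1)p=m$, we have $|\nabla\Phi_m|^p\ge c\,\Phi_m$ away from the origin.

Choose $h_0$ with $\varphi\le h_0\Phi_m$, and consider $W=h(t)\Phi_m(x/R)$ with $R\ge1$ and $h(0)=h_0$. Then $W(0)\ge\varphi$ and, by \eqref{Phi2},
$$\partial_tW+\cL W+|\nabla W|^p\ge\big(h'-CR^{-\alpha}h+cR^{-p}h^p\big)\Phi_m(x/R),$$
with $c$, $C$ independent of $R$. As $p<\alpha$, we can fix $R$ so large that $CR^{p-\alpha}h_0^{1-p}\le c/2$.

Let $h$ solve $h'=-(c/2)R^{-p}h^p$. Then $W$ is a supersolution as long as $h>0$, and $h$ reaches zero in finite time. Lemma~\ref{MP} completes the proof. \qed

\section{Proof of Theorem~\ref{T2}}

For $t\ge e$ set
$$
(A(t),\rho(t))=\begin{cases}(1,\ t^{1/\sigma})&\text{if }p<p_*,\\ \big((\log t)^{1/(p-1)},\ (t\log t)^{1/\alpha}\big)&\text{if }p=p_*,\end{cases}
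$$
and extend both functions by constants to $[0,e]$. Then
\begin{equation}\label{Arho}
\rho^\sigma=tA^{p-1}\ \text{ for }t\ge e,\qquad \eps_t:=t\rho(t)^{-\alpha}\to0\ \text{ as }t\to\infty .
\end{equation}
Put also $\nu=\min\{\sigma,1\}$ and
$$K(t)=\kappa+c_\alpha\int_0^tM(s)\,ds .$$

\medskip
\noindent\emph{Step 1: Upper bound.} We claim that
\begin{equation}\label{up}
u(x,t)\le CA(t)(\rho(t)+|x|)^{-b},\qquad t\ge0 .
\end{equation}
Fix $\Lambda$ with $\varphi\le\Lambda\Phi_b$. We use Lemma~\ref{super}~(1) with $r(0)=R\ge1$ and $B(0)=\Lambda R^b$, so that $W(0)\ge\varphi$. It suffices to arrange that $B\asymp A$ and $r\asymp\rho$.

Let $p<p_*$. By \eqref{S}, $d(\log B)/dr=(k_1/k_2)B^{1-p}r^{\sigma-\alpha-1}$. So, as long as $B\le2B(0)$,
$$\log(B/B(0))\le CB(0)^{1-p}R^{\sigma-\alpha}=C\Lambda^{1-p}R^{p-\alpha},$$
with $C$ independent of $R$. For large $R$ it follows that $B(0)\le B\le2B(0)$ at all times. Then $(r^\sigma)'\asymp1$, as required.

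Let $p=p_*$ and take $R=1$. By \eqref{FI},
$$B^{p-1}=B(0)^{p-1}+k_3\log r,\qquad (r^\alpha)'=\alpha k_2B^{p-1}.$$
Hence $B\asymp A$ and $r\asymp\rho$. This conclusion holds for any positive $k_1$, $k_2$, $B(0)$.

From \eqref{up} we see that $M$ is continuous, that $M\le CA\rho^{-\alpha}$, and that $K\le CA$. In particular, $K(\infty)<\infty$ if $p<p_*$.

\medskip
\noindent\emph{Step 2: The tail.} The next lemma is a consequence of \eqref{up}. Its proof is postponed until after Step~5.

\begin{lem}\label{tail}
For every $\eta\in(0,1)$ there is $C_\eta>0$ such that
$$\big||x|^bu(x,t)-K(t)\big|\le\eta+C_\eta A(t)\Big(\frac{\rho(t)}{|x|}\Big)^\nu,\qquad x\ne0,\ t\ge0 .$$
\end{lem}

Thus $|x|^bu(x,t)\to K(t)>0$ as $|x|\to\infty$, for each $t>0$. Suppose that $u(x_0,t)=0$ for some $t>0$. Then $\partial_tu$ and $\nabla u$ vanish at this minimum point, so $\cL u(x_0,t)=0$. This forces $u(t)\equiv0$, a contradiction. Hence $u>0$ for $t>0$, and $u(x,1)\ge c\la x\ra^{-b}$.

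\medskip
\noindent\emph{Step 3: Lower bound.} We claim that
\begin{equation}\label{low}
u(x,t)\ge cA(t)(\rho(t)+|x|)^{-b},\qquad t\ge1 .
\end{equation}
Let $\Psi(y)=(1+\la y\ra^\nu)^{-b/\nu}\asymp\la y\ra^{-b}$. By Appendix~\ref{apC}, there is $c_1>0$ such that
\begin{equation}\label{Psi}
\begin{gathered}
b\Psi+y\cdot\nabla\Psi\ge\tfrac b2\la y\ra^{-\nu}\Psi,\qquad|\nabla\Psi|^p\le C\la y\ra^{-\nu}\Psi,\\
\cL\Psi\le(-c_1+C\la y\ra^{-\nu})\Psi .
\end{gathered}
\end{equation}
Consider $w=Br^{-b}\Psi(x/r)$ for $t\ge1$, with $r$ increasing, $r(1)=1$, and $B(1)=\delta$ so small that $w(1)\le u(1)$. With $y=x/r$,
$$
\frac{\partial_tw+\cL w+|\nabla w|^p}{w}\le\frac{B'}B-c_1r^{-\alpha}+\la y\ra^{-\nu}\Big(-\frac{b\,r'}{2r}+Cr^{-\alpha}+CB^{p-1}r^{-\sigma}\Big).
$$
If $p<p_*$, take $B\equiv\delta$ and $r'=k_2r^{1-\sigma}$. If $p=p_*$, let $(B,r)$ solve \eqref{S} with $k_1=c_1$. In both cases $r^{-\alpha}\le\delta^{1-p}B^{p-1}r^{-\sigma}$, so $w$ is a subsolution when $k_2$ is large. As in Step~1, $B\asymp A$ and $r\asymp\rho$. This proves \eqref{low}.

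It follows that $M\asymp A\rho^{-\alpha}$ and $K\asymp A$ for $t\ge1$.

\medskip
\noindent\emph{Step 4: The vanishing viscosity limit.} For $T\ge e$ put
$$u_T(x,t)=A(T)^{-1}\rho(T)^b\,u(\rho(T)x,Tt),\qquad k_T=K(T)/A(T).$$
By \eqref{Arho},
$$\partial_tu_T+\eps_T\cL u_T+|\nabla u_T|^p=0,\qquad\eps_T\to0 .$$
As $T\to\infty$ we have, locally uniformly in $t>0$,
$$\frac{A(Tt)}{A(T)}\to1,\qquad\frac{\rho(Tt)}{\rho(T)}\to t^{1/\sigma},\qquad\frac{K(Tt)-K(T)}{A(T)}\to0 .$$
The last limit holds because $tK'(t)\le C\eps_tA(t)$. Consider any sequence $T\to\infty$ along which $k_T$ has a limit $k$. Since $K\asymp A$, we have $0<k<\infty$.

Assume first that $p\ne1$. By \eqref{up}, $u_T$ is bounded on compact time intervals in $(0,\infty)$, uniformly in $T$. Proposition~\ref{bernstein}, applied from time $t/2$, gives
$$\|\nabla u_T(t)\|_\infty^p\le C\|u_T(t/2)\|_\infty/t$$
with $C$ independent of $\eps_T$. By Appendix~\ref{apB}, a subsequence converges locally uniformly to a viscosity solution $v$ to
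\begin{equation}\label{HJ}
\partial_tv+|\nabla v|^p=0\quad\text{in }\R^N\times(0,\infty),
\end{equation}
which is bounded and uniformly continuous on compact time intervals. It has the following properties.
\begin{itemize}
\item[(a)] $v$ is nonincreasing in $t$, since $\partial_tv\le0$ in the viscosity sense.
\item[(b)] $v\asymp(t^{1/\sigma}+|x|)^{-b}$, by \eqref{up} and \eqref{low}.
\item[(c)] $v(x,t)\to k|x|^{-b}$ as $t\to0$, uniformly on $\{|x|\ge\delta\}$ for each $\delta>0$. Indeed, Lemma~\ref{tail} gives $||x|^bv-k|\le\eta+C_\eta t^{\nu/\sigma}|x|^{-\nu}$ for all $\eta\in(0,1)$.
\end{itemize}
By Appendix~\ref{apC}, $V_k$ is also a solution to \eqref{HJ} with these properties.

Let $(v_1,v_2)$ be $(v,V_k)$ or $(V_k,v)$, and fix $\tau>0$. By (b) there is $\delta>0$ such that $v_2(x,s)\ge\|v_1(\tau)\|_\infty$ for $|x|\le\delta$ and all small $s$. Using (a) and (c), we deduce that
$$\sup_{x}\big(v_1(x,s+\tau)-v_2(x,s)\big)_+\le\sup_{|x|\ge\delta}|v_1(x,s)-v_2(x,s)|\to0\quad\text{as }s\to0 .$$
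For a continuous Hamiltonian depending only on the gradient, the supremum of the difference of two bounded, uniformly continuous viscosity solutions is nonincreasing in time \cite{CL,Ba}. Hence $v_1(x,t+\tau)\le v_2(x,t)$ for all $t>0$. Letting $\tau\to0$ gives $v=V_k$.

If $p=1$, estimate \eqref{grad} is not available, and we use the upper and lower half-relaxed limits $\overline v$, $\underline v$ of $u_T$ instead (see \cite{Ba}). They are a subsolution and a supersolution to \eqref{HJ}. Both satisfy (b) and (c), and $\overline v$ satisfies (a). The comparison principle holds for bounded semicontinuous subsolutions and supersolutions of $\partial_tv+|\nabla v|=0$. The argument above, applied to $(\overline v,V_k)$ and $(V_k,\underline v)$, gives $\overline v\le V_k\le\underline v$. So $u_T\to V_k$ locally uniformly in this case too.

\medskip
\noindent\emph{Step 5: Conclusion.} By Lemma~\ref{tail},
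$$\big||x|^bu_T(x,1)-k_T\big|\le\eta+C_\eta|x|^{-\nu}.$$
Also, $V_k(\cdot,1)$ is positive and continuous, and $|x|^bV_k(x,1)\to k$ at infinity. Together with Step~4, this shows that $u_T(\cdot,1)/V_k(\cdot,1)\to1$ uniformly in $\R^N$.

By \eqref{Vscal} and the same properties of $G$,
\begin{equation}\label{cont}
V_{k'}/V_{k}\to1\quad\text{uniformly in }\R^N\times(0,\infty)\text{ as }k'/k\to1 .
\end{equation}
Therefore $u_T(\cdot,1)/V_{k_T}(\cdot,1)\to1$ uniformly. This statement does not involve the subsequence, so it holds as $T\to\infty$. In the original variables it reads
\begin{equation}\label{conv}
u(\cdot,t)/V_{K(t)}(\cdot,t)\to1\quad\text{uniformly as }t\to\infty .
\end{equation}

If $p<p_*$, then $K(t)\to K(\infty)$, and we conclude by \eqref{cont}. If $p=p_*$, we integrate \eqref{conv} and use \eqref{Vscal} with $\sigma=\alpha$ to obtain
$$K'(t)=c_\alpha M(t)\sim c_\alpha\|G\|_1K(t)^{2-p}/t .$$
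Hence $K^{p-1}\sim(p-1)c_\alpha\|G\|_1\log t$, and \eqref{cont} finishes the proof. \qed

\begin{proof}[Proof of Lemma~\ref{tail}]
Let
$$D(t)=1+\int_0^t\frac{A(s)\rho(s)^\nu}{1+s}\,ds\asymp A(t)\rho(t)^\nu$$
and, for $\Lambda\ge1$,
$$W_\pm=(K(t)\pm\eta)|x|^{-b}\pm\Lambda D(t)|x|^{-b-\nu}.$$
We show that $W_-\le u\le W_+$ when $\Lambda$ is large. For large $\Lambda$ this is true at $t=0$, by the assumption on $\varphi$. Below, the constants $C$ are independent of $\Lambda$.

The function $\pm(u-W_\pm)$ tends to $-\infty$ as $x\to0$ and to $0$ as $|x|\to\infty$, uniformly on bounded time intervals. If it is positive somewhere, then for some $t_1$ it has a positive maximum over $(\R^N\setminus\{0\})\times[0,t_1]$, at a point $(x,t)$ with $t>0$. At this point $\nabla u=\nabla W_\pm$ and
\begin{equation}\label{touch}
\pm\big(\partial_tu-K'|x|^{-b}\big)\ge\Lambda D'|x|^{-b-\nu}.
\end{equation}

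Since $0\le|x|^bu\le CA$ and $K\le CA$, positivity of the maximum implies $\Lambda D|x|^{-\nu}\le CA$. This has two consequences. First, $|x|\ge\rho$ if $\Lambda$ is large. Second, $|D^jW_\pm|\le CA|x|^{-b-j}$, $j=1,2$, in the ball of center $x$ and radius $|x|/2$. In particular,
$$|\nabla u(x,t)|^p\le CA^p|x|^{-b-\sigma}.$$

We now apply \eqref{split} to $u(t)$. By maximality, $\pm$ the first integral is at most $\pm$ the same integral for $W_\pm$, hence at most $CA|x|^{-b-\alpha}$. By \eqref{up}, the second integral equals
$$\int_{|y|<|x|/2}\frac{u(y,t)}{|x-y|^b}\,dy+O(A|x|^{-b-\alpha}).$$
For all $y\in\R^N$,
$$\big||x-y|^{-b}\mathbf 1_{\{|y|<|x|/2\}}-|x|^{-b}\big|\le C|y||x|^{-b-1}.$$
Moreover $\int|y|u(y,t)\,dy\le CA\rho^{1-\alpha}$, by \eqref{up} and because $\alpha>1$. Recalling that $K'=c_\alpha M$ and $|x|\ge\rho$, we infer from \eqref{E} that
\begin{align*}
\pm\big(\partial_tu-K'|x|^{-b}\big)&\le CA\rho^{1-\alpha}|x|^{-b-1}+CA^p|x|^{-b-\sigma}\\
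&\le CA\rho^\nu\big(\rho^{-\alpha}+A^{p-1}\rho^{-\sigma}\big)|x|^{-b-\nu}\le CD'|x|^{-b-\nu}.
\end{align*}
The last step uses \eqref{Arho}. This contradicts \eqref{touch} for large $\Lambda$.
\end{proof}

\section{Proof of Theorem~\ref{T3}}

Let $1<p\le p_*$ and suppose that a profile $f$ exists. Then $U(\cdot,1+t)$ lies above a nontrivial solution with compactly supported data. So \eqref{low} implies that $t^{a/\alpha}A(t)\rho(t)^{-b}$ is bounded for large $t$. If $p<p_*$, this quantity is $t^{a/\alpha-b/\sigma}$, and $a\sigma-b\alpha=p(a-b)>0$. If $p=p_*$, it is $(\log t)^{p/(\alpha(p-1))}$. Both cases give a contradiction.

From now on $p_*<p<p_c$. Set
$$Z(x,t)=t^{(b-a)/\alpha}(t^{1/\alpha}+|x|)^{-b}\asymp t^{(N-a)/\alpha}P_t(x).$$
This function is invariant under \eqref{scal}. Let $\mathcal C$ be the set of solutions $U$ on $(0,\infty)$ such that $U\asymp Z$.

\begin{lem}\label{uniq}
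The set $\mathcal C$ has at most one element.
\end{lem}

We assume this lemma for the moment. Let $|x|^a\varphi(x)\to0$ at infinity, and consider the solutions $u_\lambda$ of \eqref{scal} as $\lambda\to\infty$.

For a lower bound, let $w=\delta\,t^{(N-a)/\alpha}P_t$. By \eqref{kernel} and the identity $a(p-1)+p=\alpha$,
$$\partial_tw+\cL w+|\nabla w|^p\le\Big(-\frac{a-N}\alpha+C\delta^{p-1}\Big)\frac wt .$$
For small $\delta$, $w$ is thus a subsolution, and $w(1)\le u(1)$ by Corollary~\ref{harnack}. Hence
\begin{equation}\label{lowZ}
u_\lambda\ge cZ\qquad\text{for }t\ge\lambda^{-\alpha}.
\end{equation}

For an upper bound, fix $\eta\in(0,1]$. Choose $B(0)\ge1$ such that $\varphi\le B(0)\Phi_b+\eta\Phi_a$, and apply Lemma~\ref{super}~(2). By \eqref{FI} and \eqref{S}, as $t\to\infty$,
$$B^{p-1}\sim\frac{k_3}{\sigma-\alpha}\,r^{\sigma-\alpha},\qquad(r^\alpha)'\to\frac{\alpha k_2k_3}{\sigma-\alpha}.$$
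These constants do not depend on $B(0)$. So there is $C$, independent of $\eta$, such that for every $s>0$ and all $\lambda\ge\lambda_0(s,\eta)$,
\begin{equation}\label{upZ}
u_\lambda\le CZ+C\eta\,(t^{1/\alpha}+|x|)^{-a}\qquad\text{for }t\ge s .
\end{equation}

By \eqref{upZ} and \eqref{grad}, $u_\lambda(s)$ is bounded in $W^{1,\infty}(\R^N)$ as $\lambda\to\infty$, for each $s>0$. Proposition~\ref{basic}~(4) and a diagonal argument show that every sequence $\lambda\to\infty$ has a subsequence along which $u_\lambda$ converges locally uniformly to a solution on $(0,\infty)$. The limit belongs to $\mathcal C$, by \eqref{lowZ} and by \eqref{upZ} with $\eta$ arbitrary.

Therefore $\mathcal C=\{U\}$, and $u_\lambda\to U$ as $\lambda\to\infty$. The set $\mathcal C$ is invariant under \eqref{scal} and under orthogonal transformations. So $U$ is self-similar and radially symmetric, and $f=U(\cdot,1)\asymp\la\cdot\ra^{-b}$ is a profile.

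Since $a>N$, \eqref{upZ} with $\eta=1$ improves the convergence to $\|u_\lambda(1)-f\|_q\to0$ for $1\le q\le\infty$. With $\lambda=t^{1/\alpha}$, this is the asserted asymptotic behavior.

Finally, let $\tilde f$ be a profile with $|y|^a\tilde f(y)\to0$. Applying the convergence just proved to $\varphi=\tilde f$ gives $\tilde f=f$. \qed

\medskip
The following proof adapts a convexity device of Marcus and V\'eron \cite{MV}.

\begin{proof}[Proof of Lemma~\ref{uniq}]
Let $U_1,U_2\in\mathcal C$ and suppose that $\mu=\sup U_1/U_2>1$. Put
$$z=\frac{\mu U_2-U_1}{\mu-1}\ge0 .$$
Then $U_2=\mu^{-1}U_1+(1-\mu^{-1})z$. By convexity of $|\xi|^p$, $z$ is a supersolution to \eqref{E}. By \eqref{grad}, the functions $U_{i,\lambda}(s)$, $\lambda>0$, are bounded in $W^{1,\infty}(\R^N)$ for each $s>0$.

We claim that
\begin{equation}\label{nondeg}
\inf_{\lambda>0}\|z_\lambda(1)\|_\infty>0 .
\end{equation}
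Otherwise, Proposition~\ref{basic}~(4) provides limits $\tilde U_1,\tilde U_2\in\mathcal C$ with $\tilde U_1\le\mu\tilde U_2$ everywhere and $\tilde U_1(1)\equiv\mu\tilde U_2(1)$. At $t=1$ we then have $\partial_t\tilde U_1=\mu\,\partial_t\tilde U_2$, and the two equations give
$$\mu^p|\nabla\tilde U_2(1)|^p=\mu|\nabla\tilde U_2(1)|^p .$$
So $\tilde U_2(1)$ is constant. This is impossible for an element of $\mathcal C$, and \eqref{nondeg} follows.

The functions $z_\lambda(1)$ are uniformly Lipschitz continuous and bounded by $C\la x\ra^{-b}$. By \eqref{nondeg}, there are a nontrivial function $0\le\psi\in W^{1,\infty}(\R^N)$ and a bounded family of points $x_\lambda$ such that
$$z_\lambda(x,1)\ge\psi(x-x_\lambda)\qquad\text{for all }x\text{ and }\lambda .$$
We compare $z_\lambda$ with the solution starting from $\psi(\cdot-x_\lambda)$ at time $1$. Corollary~\ref{harnack} gives $z_\lambda(x,2)\ge c\la x\ra^{-b}$, uniformly in $\lambda$. This means that $z\ge cZ\ge c'U_2$ in $\R^N\times(0,\infty)$. Hence $U_1\le(\mu-(\mu-1)c')U_2$, which contradicts the definition of $\mu$.

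Thus $U_1\le U_2$, and equality follows by symmetry.
\end{proof}

\section{Proof of Theorem~\ref{T4}}

Here $(N+1)p=N+\alpha$. Integration of \eqref{duh} gives
$$M(s)-M(t)=\int_s^t\|\nabla u(\tau)\|_p^p\,d\tau .$$
By \eqref{har}, $M>0$ and $M(t/4)\le CM(t)$.

\medskip
\noindent\emph{Step 1: Gradient decay.} By \eqref{har} and \eqref{kernel}, $\|u(t)\|_\infty\le Ct^{-N/\alpha}$. So \eqref{grad} yields the scale invariant bound
$$\|\nabla u(t)\|_\infty^{p-1}\le Ct^{1/\alpha-1}.$$
For $q\in\{p,\infty\}$ and $t/2<s\le t$, we deduce from \eqref{duh} that
$$\|\nabla u(s)\|_q\le C(s-t/2)^{-1/\alpha}\|u(t/2)\|_q+Ct^{1/\alpha-1}\int_{t/2}^s(s-\tau)^{-1/\alpha}\|\nabla u(\tau)\|_q\,d\tau .$$
The function $\|\nabla u(\cdot)\|_q$ is locally integrable. The singular Gronwall lemma \cite[Section~7.1]{He}, used in the variable $s/t$, gives $\|\nabla u(t)\|_q\le Ct^{-1/\alpha}\|u(t/2)\|_q$. Since $u(t/2)\le P_{t/4}*u(t/4)$, we arrive at
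\begin{equation}\label{gp}
\|\nabla u(t)\|_p\le CM(t)\,t^{-1/p},\qquad\|\nabla u(t)\|_\infty\le CM(t)\,t^{-(N+1)/\alpha}.
\end{equation}
In particular $0\le-tM'\le CM^p$ a.e. Whether the limit of $M$ is zero or positive, it follows that
$$M(\delta t)/M(t)\to1\quad\text{as }t\to\infty,\text{ for every }\delta>0 .$$

\medskip
\noindent\emph{Step 2: The profile.} Let $I(s)=\int|y|u(y,s)\,dy$. By \eqref{har}, $I$ is locally bounded and
$$I(2s)\le I(s)+Cs^{1/\alpha}M(s).$$
As $M(2s)/M(s)\to1$, summation over dyadic times gives $I(s)\le Cs^{1/\alpha}M(s)$ for $s\ge1$.

Take $s=\delta t$ with $0<\delta<1/2$. We have
$$\|P_{t-s}(\cdot-y)-P_t\|_1\le C(\delta+|y|t^{-1/\alpha}).$$
Therefore \eqref{duh} implies
$$\|u(t)-M(t)P_t\|_1\le2(M(s)-M(t))+C\delta M(s)+Ct^{-1/\alpha}I(s)\le\big(C\delta^{1/\alpha}+o(1)\big)M(t).$$
Since $\delta$ is arbitrary, the functions
$$w_t(y)=t^{N/\alpha}u(t^{1/\alpha}y,t)/M(t)$$
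converge to $P_1$ in $L^1(\R^N)$. They are uniformly Lipschitz continuous by \eqref{gp}, so they converge in every $L^q(\R^N)$, $1\le q\le\infty$. This is the second assertion of the theorem.

\medskip
\noindent\emph{Step 3: The mass.} For a.e.\ $t$ we have $-tM'=M^p\|\nabla w_t\|_p^p$. By lower semicontinuity, $\liminf\|\nabla w_t\|_p\ge\|\nabla P_1\|_p>0$. Hence $M(t)\to0$, as was shown in \cite{KW}.

By \eqref{duh} and \eqref{gp},
$$\|\nabla u(t)-\nabla P_{t/2}*u(t/2)\|_p\le CM(t)^p\,t^{-1/p}=o\big(M(t)t^{-1/p}\big).$$
By Step~2 and $\|\nabla P_{t/2}\|_p=Ct^{-1/p}$,
$$\|\nabla P_{t/2}*u(t/2)-M(t)\nabla P_t\|_p=o\big(M(t)t^{-1/p}\big).$$
Thus $\nabla w_t\to\nabla P_1$ in $L^p(\R^N)$, and
$$t\,(M^{1-p})'\to(p-1)\|\nabla P_1\|_p^p .$$
An integration concludes the proof. \qed

\appendix

\section{Comparison and existence}\label{apA}

\begin{proof}[Proof of Lemma~\ref{MP}]
Suppose that $\sup z>0$. Let $\chi\ge0$ be smooth, with $\chi=0$ near the origin and $\chi=2\|z\|_\infty$ outside a ball. Put $\chi_R=\chi(\cdot/R)$.

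For a small fixed $\delta>0$ and all large $R$, the function $z-\chi_R-\delta(t-t_0)$ attains a positive maximum at a point with $t>t_0$. There we have $\partial_tz\ge\delta$, $\nabla z=\nabla\chi_R$ and $\cL z\ge\cL\chi_R$. So
$$\delta\le CR^{-\alpha}+\omega(C/R),$$
which is false for large $R$.

For the last statement, take for $z$ the subsolution minus the supersolution. The function $|\xi|^p$ is uniformly continuous on bounded sets, and $z$ cannot be touched from above at a peak of the supersolution.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{basic}]
Uniqueness follows from Lemma~\ref{MP}. For the smooth Hamiltonian $H_\eta$ and $\alpha\in(1,2)$, Droniou and Imbert \cite{DI} provide a global solution $u^\eta$ with datum $\varphi\in W^{1,\infty}(\R^N)$. It is Lipschitz continuous in $x$, satisfies Duhamel's formula, and has bounded derivatives of all orders on compact time intervals in $(0,\infty)$.

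Comparison with constants and with translates of $u^\eta$ gives (1). Comparison also gives
$$\|u^\eta(t)-u^{\eta'}(t)\|_\infty\le t\sup_{|\xi|\le\|\nabla\varphi\|_\infty}|H_\eta(\xi)-H_{\eta'}(\xi)| .$$
So $u^\eta$ converges, uniformly on bounded time intervals, to a function $u$.

Convolution with $P_t$, $t\le1$, gains $\gamma$ H\"older derivatives at the cost of a factor $Ct^{-\gamma/\alpha}$. By Duhamel's formula, $u^\eta(t)$ is bounded in $C^\gamma$ for $t\ge s>0$ and each $\gamma<\alpha$. The functions $H_\eta$ are uniformly H\"older continuous on bounded sets. Hence $H_\eta(\nabla u^\eta)$ is bounded in a H\"older space, and a second use of Duhamel's formula bounds $u^\eta(t)$ in $C^{\alpha+\beta}$ for some $\beta>0$.

The equation now bounds $\partial_tu^\eta$. By interpolation, $\nabla u^\eta$ and $\cL u^\eta$, and hence $\partial_tu^\eta$, are equicontinuous for $t\ge s$. These bounds depend only on $N$, $\alpha$, $p$, $s$ and $\|\varphi\|_{W^{1,\infty}}$. They show that $u$ is a solution, and they give (2), (3) and (4).
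\end{proof}

\section{Time equicontinuity and vanishing viscosity}\label{apB}

Let $\partial_tu+\eps\cL u+|\nabla u|^p=0$ with $\eps\le1$, and let $|u|+|\nabla u|\le\Lambda$ on a time interval. As in \cite[Appendix~B]{BBL}, we average in space. If $\zeta_\delta$ is a mollifier at scale $\delta\le1$, then $\|\cL\zeta_\delta\|_1=C\delta^{-\alpha}$. So
$$|\partial_t(u*\zeta_\delta)|\le C(\Lambda)\delta^{-\alpha},\qquad|u-u*\zeta_\delta|\le\Lambda\delta .$$
The choice $\delta=h^{1/(1+\alpha)}$ gives
$$\|u(t+h)-u(t)\|_\infty\le C(\Lambda)\,h^{1/(1+\alpha)},\qquad0<h\le1,$$
uniformly in $\eps$. The Arzel\`a-Ascoli theorem therefore applies as $\eps\to0$.

Next assume only that $|u|\le\Lambda$. Let $\psi$ be smooth, and suppose that $u-\psi$ is maximal at $(x,t)$ in a ball of fixed radius around that point. We estimate the short jumps by means of $\psi$ and the long jumps by means of $\Lambda$. This gives $\cL u(x,t)\ge-C$, so
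$$\partial_t\psi+|\nabla\psi|^p\le C\eps\quad\text{at }(x,t).$$
Minima are treated in the same way. Consequently, as $\eps\to0$, locally uniform limits are viscosity solutions to \eqref{HJ}, and the half-relaxed limits are a subsolution and a supersolution.

\section{The functions $\Phi_m$, $\Psi$ and $V_k$}\label{apC}

\emph{Proof of \eqref{Phi2}.} The function $\Phi_m(y)-m(m+1)|y|^2/2$ is a concave nonincreasing function of $|y|$, hence concave in $\R^N$. As $\Phi_m$ is also Lipschitz continuous,
$$\Phi_m(y+z)-\Phi_m(y)-z\cdot\nabla\Phi_m(y)\le C\min\{|z|^2,|z|\}.$$
So $-\cL\Phi_m\le C$ away from the origin. For $|y|\ge2$, \eqref{split} gives
$$-\cL\Phi_m(y)\le C|y|^{-m-\alpha}+C|y|^{-b}\int_{|z|<|y|}\Phi_m(z)\,dz .$$
If $m>N$, the integral is bounded and the right-hand side is at most $C|y|^{-b}$. If $m\le N$, the integral is at most $C|y|^{N-m+1}$, and the right-hand side is at most $C|y|^{-m}$ because $\alpha>1$.

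\medskip
\emph{Proof of \eqref{Psi}.} We have
$$\nabla\Psi=-\frac{b\,\la y\ra^{\nu-2}\,y}{1+\la y\ra^\nu}\,\Psi .$$
Hence $b\Psi+y\cdot\nabla\Psi\ge b\Psi/(1+\la y\ra^\nu)$ and $|\nabla\Psi|^p\le C\la y\ra^{-b-\sigma}$. These are the first two inequalities.

Since $|D^2\Psi|\le C\la y\ra^{-b-2}$, the function $\cL\Psi$ is bounded. By \eqref{split} and dominated convergence, $|y|^b\cL\Psi(y)\to-c_\alpha\|\Psi\|_1<0$ as $|y|\to\infty$. The third inequality follows.

\medskip
\emph{The function $V_k$.} Let $t>0$. In the variable $\xi^{b/(b+1)}$, the expression maximized in \eqref{V} is a positive multiple of that variable minus a strictly convex superlinear function. This is where $p>p_e$ is needed. So the maximum is positive and is attained at a unique $\xi>0$, which depends continuously on $(|x|,t)$.

It follows that $V_k$ is a $C^1$ function of $(|x|,t)$, with derivatives $-\xi$ and $-\xi^p$. It therefore solves \eqref{HJ} classically for $x\ne0$. At $x=0$ it has a peak. No smooth function touches it there from below, and one touching from above has time derivative $-\xi^p$ and gradient of length at most $\xi$. Thus $V_k$ is a viscosity solution, and it is nonincreasing in $t$.

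The substitution $\xi\mapsto k\ell^{-b-1}\xi$ gives \eqref{Vscal}. For $t=0$ the maximum equals $k|x|^{-b}$ and is attained at $\xi=bk|x|^{-b-1}$. Therefore
$$k|x|^{-b}-t(bk)^p|x|^{-b-\sigma}\le V_k(x,t)\le k|x|^{-b}.$$
This proves property (c) and shows that $|y|^bG(y)\to1$ at infinity. Since $G$ is positive and continuous, $G\asymp\la y\ra^{-b}$, and \eqref{Vscal} gives property (b).

\end{document}
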